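\documentclass[a4paper, 10pt, twoside, notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks, linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Div}{div}

\title[A short reconstruction in the double phase problem]{A short reconstruction of the coefficient in the double phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of C\^arstea and Zimmermann: for $1<p\neq q<\infty$, the coefficient $a\geq 0$ in
\[
    \Div(|\nabla u|^{p-2}\nabla u+a|\nabla u|^{q-2}\nabla u)=0\quad\text{in }\Omega
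\]
can be computed explicitly from the Dirichlet to Neumann (DN) map. A comparison of energies shows that the DN map yields $\int_\Omega a|\nabla v|^q\,dx$ for every $p$-harmonic $v\in C^1(\overline\Omega)$. We take for $v$ the polar angle about an axis that misses $\overline\Omega$, and the binomial series then gives the moments of $a$. The proof needs no regularity theory and no linearized equation. It applies to all bounded measurable coefficients $a\geq0$ on bounded Lipschitz domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec: introduction}

Let $\Omega\subset\R^n$, $n\geq 2$, be a bounded Lipschitz domain, and let
\begin{equation}
\label{eq: assumptions}
    1<p\neq q<\infty\quad\text{and}\quad 0\leq a\in L^\infty(\Omega).
\end{equation}
This article concerns the \emph{double phase problem}
\begin{equation}
\label{eq: PDE}
    \begin{cases}
        \Div(|\nabla u|^{p-2}\nabla u+a|\nabla u|^{q-2}\nabla u)=0&\text{ in }\Omega,\\
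        u=f&\text{ on }\partial\Omega.
    \end{cases}
\end{equation}
The domain and the exponents are known. The task is to find $a$ from the \emph{Dirichlet to Neumann (DN) map}, which sends $f$ to the outward flux of the solution,
\[
    \Lambda_af=\big(|\nabla u|^{p-2}+a|\nabla u|^{q-2}\big)\,\partial_\nu u\big|_{\partial\Omega}.
\]
Its weak definition is recalled in Section~\ref{sec: DN map}. The equation in \eqref{eq: PDE} is the Euler--Lagrange equation of the \emph{double phase functional}
\begin{equation}
\label{eq: functional}
    \mathcal F=P+\frac pq\,Q,\quad\text{where}\quad
    P(u)=\int_\Omega|\nabla u|^p\,dx,\quad
    Q(u)=\int_\Omega a|\nabla u|^q\,dx.
\end{equation}
Since $a$ may vanish, the regularity of minimizers is a delicate subject (see \cite{CM15}). It will play no role here, because our argument rests on the convexity and homogeneity of $P$ and $Q$.

\subsection{Main result and comparison to the literature}

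We prove the following theorem.

\begin{theorem}
\label{thm: main}
    Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain and let $1<p\neq q<\infty$. Every nonnegative $a\in L^\infty(\Omega)$ can be computed explicitly from $\Lambda_a$, by means of the formulas \eqref{eq: def I}, \eqref{eq: Fourier} and \eqref{eq: inversion}.
\end{theorem}

For smooth domains and $a\in C^{1,\alpha}(\overline\Omega)$, this is the main result of C\^arstea and Zimmermann \cite[Theorem 1.1]{CZ25}. The case $p=2$ goes back to C\^arstea and Kar \cite{CK21}. Our contribution is a short proof, and the weaker hypotheses come with it at no cost.

The excluded case $p=q$ is the Calder\'on problem for the weighted $p$-Laplacian, in which the two terms cannot be separated by scaling. For that problem, boundary determination is due to Salo and Zhong \cite{SZ12}. Uniqueness for smooth positive weights and $p\neq2$ is proved in \cite{CF25} for $n=2$ and in the preprint \cite{QXZZ26} for $n\geq3$. The latter also reports independent work of Colbrook.

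The only earlier proof known to us that covers all $p\neq q$ is the one in \cite{CZ25}. It has three stages. First, Schauder estimates and a fixed point argument give a two-term expansion in $C^{2,\gamma}(\overline\Omega)$ of the solution whose datum is a small or large multiple of a $p$-harmonic function $v$ without critical points. Second, $v$ is deformed within the class of $p$-harmonic functions, using boundary regularity for the $p$-Laplacian, and the second term of the expansion is differentiated along the deformation. Third, complex exponential solutions of the linearized equation are inserted, and a cancellation leaves the Fourier transform of $a$.

From \cite{CK21,CZ25} we keep the idea of using the data $sv$, with $v$ a $p$-harmonic function and $s^{q-p}$ small. The three stages are replaced by two observations. The first is that the solution need not be expanded if the DN map is tested against the datum itself. One chain of inequalities gives
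\begin{equation}
\label{eq: intro limit}
    \langle\Lambda_a(sv),sv\rangle=s^p\int_\Omega|\nabla v|^p\,dx+s^q\int_\Omega a|\nabla v|^q\,dx+o(s^q)
    \quad\text{as }s^{q-p}\to0.
\end{equation}
The second is that $v$ need not be obtained by perturbation. If $z=x_1+ix_2$ and $\lambda\in\C\setminus\{0\}$ is small, then $v=|\lambda|^{-1}\arg(1-\lambda z)$ is $p$-harmonic for every $p$, and
\[
    |\nabla v|^q=(1-\lambda z)^{-q/2}(1-\bar\lambda\bar z)^{-q/2}.
\]
So the second integral in \eqref{eq: intro limit} is a generating function for the moments $\int_\Omega a\,z^j\bar z^k\,dx$. Rotating the coordinates gives enough moments to recover $a$.

Both observations have antecedents. Formula \eqref{eq: intro limit} is an instance of the envelope principle for differentiating a minimum with respect to a parameter (see \cite{Da66}), and it is the analogue of Calder\'on's linearization \cite{Ca80}. The leading order limits of quasilinear conductivity problems for small and large data were studied variationally by Corbo Esposito et al.\ \cite{CE23a,CE23b}. Such limits are also used in \cite[Section 11.5]{CKM26} to separate a linear term from a power law on a surface. The polar angle is a classical $p$-harmonic function, the simplest of the separated solutions $r^kf(\phi)$ (cf.\ \cite{Ar86}). Recovering a density from its exterior Riesz potential through its moments is an idea that goes back to M.~Riesz \cite{Ri38}; see also \cite{Is90}. We have not seen these ingredients combined for the present problem. The proof below uses no result from any of the works just mentioned.

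\subsection{Organization of the article}

Section~\ref{sec: notation} fixes the notation, and Section~\ref{sec: double phase} contains the standard facts needed to define $\Lambda_a$. The two observations are proved in Sections~\ref{sec: asymptotics} and~\ref{sec: angle}. They are combined in Section~\ref{sec: proof}.

\section{Notation}
\label{sec: notation}

The hypotheses \eqref{eq: assumptions} are in force from now on, together with these conventions.
\begin{itemize}
    \item Sobolev spaces consist of real-valued functions, and $m=\max(p,q)$.
    \item For $1<r<\infty$ and $\xi\in\R^n$ we put $J^r(\xi)=|\xi|^{r-2}\xi$, with $J^r(0)=0$. The convex function $|\xi|^r$ has gradient $rJ^r(\xi)$, so
    \begin{equation}
    \label{eq: convexity}
        |\xi|^r-|\eta|^r\leq rJ^r(\xi)\cdot(\xi-\eta)\quad\text{for all }\xi,\eta\in\R^n.
    \end{equation}
    \item A function $v\in W^{1,p}(\Omega)$ is \emph{$p$-harmonic} if $\int_\Omega J^p(\nabla v)\cdot\nabla\varphi\,dx=0$ for all $\varphi\in C_c^\infty(\Omega)$ or, equivalently, for all $\varphi\in W_0^{1,p}(\Omega)$.
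    \item We write $(c)_0=1$ and $(c)_j=c(c+1)\cdots(c+j-1)$ for $j\geq1$. The Wirtinger derivatives in $\lambda\in\C$ are denoted by $\partial_\lambda$ and $\partial_{\bar\lambda}$.
    \item We extend $a$ by zero to $\R^n$ and set $\hat a(\xi)=\int_\Omega a(x)e^{-i\xi\cdot x}\,dx$.
\end{itemize}

\section{The double phase problem}
\label{sec: double phase}

Solutions and the DN map are defined as in \cite{CZ25}. We include the usual variational argument to keep the article self-contained.

\subsection{Well-posedness}

Consider the vector spaces
\[
    X=\{u\in W^{1,p}(\Omega)\,;\,Q(u)<\infty\}\quad\text{and}\quad X_0=X\cap W^{1,p}_0(\Omega),
\]
which contain $W^{1,m}(\Omega)$ and $W^{1,m}_0(\Omega)$, respectively. Given $f\in W^{1,m}(\Omega)$, a \emph{solution} of \eqref{eq: PDE} is a function $u\in f+X_0$ such that
\begin{equation}
\label{eq: weak}
    \int_\Omega\big(J^p(\nabla u)+aJ^q(\nabla u)\big)\cdot\nabla\varphi\,dx=0\quad\text{for all }\varphi\in X_0.
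\end{equation}
This integral converges for any $u,\varphi\in X$, by H\"older's inequality for the measures $dx$ and $a\,dx$.

\begin{lemma}
\label{lemma: well-posedness}
    For every $f\in W^{1,m}(\Omega)$, problem \eqref{eq: PDE} has exactly one solution. It is the unique minimizer of $\mathcal F$ on $f+W^{1,p}_0(\Omega)$.
\end{lemma}

\begin{proof}
    The functional $\mathcal F\colon f+W_0^{1,p}(\Omega)\to[0,\infty]$ is finite at $f$, and it is coercive by Poincar\'e's inequality. It is convex and, by Fatou's lemma, lower semicontinuous, hence weakly lower semicontinuous. So it has a minimizer $u\in f+X_0$. The minimizer is unique because $P$ is strictly convex on $f+W^{1,p}_0(\Omega)$.

    For $\varphi\in X_0$, differentiating $\mathcal F(u+h\varphi)$ at $h=0$ gives \eqref{eq: weak}. We may differentiate under the integral sign, since for $|h|\leq1$ the derivative of the integrand is dominated by $p(|\nabla u|+|\nabla\varphi|)^p+pa(|\nabla u|+|\nabla\varphi|)^q$.

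    Conversely, if $u$ is a solution, then \eqref{eq: convexity} and \eqref{eq: weak} give $\mathcal F(u)\leq\mathcal F(u+\varphi)$ for all $\varphi\in X_0$. All other competitors have infinite energy, so $u$ is the minimizer.
\end{proof}

\subsection{The DN map}
\label{sec: DN map}

For $f,g\in W^{1,m}(\Omega)$, let $u$ be the solution of \eqref{eq: PDE} and define
\[
    \langle\Lambda_af,g\rangle=\int_\Omega\big(J^p(\nabla u)+aJ^q(\nabla u)\big)\cdot\nabla g\,dx.
\]
Since $W^{1,m}_0(\Omega)\subset X_0$, this number depends only on the traces of $f$ and $g$. Taking $\varphi=u-f$ in \eqref{eq: weak}, we obtain
\begin{equation}
\label{eq: energy identity}
    \langle\Lambda_af,f\rangle=P(u)+Q(u).
\end{equation}

\section{Asymptotic expansion of the DN map}
\label{sec: asymptotics}

We treat both orderings of the exponents at once. For $s>0$, the limit $s^{q-p}\to0$ means $s\to0$ if $p<q$, and $s\to\infty$ if $p>q$.

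\begin{proposition}
\label{prop: asymptotics}
    If $v\in C^1(\overline\Omega)$ is $p$-harmonic, then
    \begin{equation}
    \label{eq: limit}
        \lim_{s^{q-p}\to0}\frac{\langle\Lambda_a(sv),sv\rangle-s^pP(v)}{s^q}=\int_\Omega a|\nabla v|^q\,dx.
    \end{equation}
\end{proposition}

\begin{proof}
    Put $t=s^{q-p}$ and write the solution with datum $sv$ as $su_s$, so that $u_s\in v+X_0$. By \eqref{eq: energy identity}, the quotient in \eqref{eq: limit} equals
    \begin{equation}
    \label{eq: quotient}
        \frac{P(u_s)-P(v)}{t}+Q(u_s).
    \end{equation}
    We have
    \begin{equation}
    \label{eq: chain}
        0\leq\frac qp\,\frac{P(u_s)-P(v)}{t}\leq Q(v)-Q(u_s)\leq q\int_\Omega aJ^q(\nabla v)\cdot\nabla(v-u_s)\,dx.
    \end{equation}
    The first inequality holds because $v$ is the unique minimizer of $P$ on $v+W^{1,p}_0(\Omega)$, by Lemma~\ref{lemma: well-posedness} with $a=0$. The second is a rearrangement of $\mathcal F(su_s)\leq\mathcal F(sv)$. The third follows from \eqref{eq: convexity} and $a\geq0$.

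    The second inequality gives $P(u_s)\leq P(v)+\frac pq\,t\,Q(v)$. Hence, as $t\to0$, the functions $u_s$ stay bounded in $W^{1,p}(\Omega)$ by Poincar\'e's inequality, and every weak subsequential limit $w\in v+W_0^{1,p}(\Omega)$ satisfies $P(w)\leq P(v)$. This forces $w=v$, so $u_s\rightharpoonup v$ in $W^{1,p}(\Omega)$.

    Since $aJ^q(\nabla v)$ is a fixed bounded vector field, the last term of \eqref{eq: chain} tends to zero. Then so do the two middle terms, and \eqref{eq: quotient} tends to $Q(v)$.
\end{proof}

\section{Explicit solutions of the \texorpdfstring{$p$}{p}-Laplace equation}
\label{sec: angle}

Let $R=\max_{x\in\overline\Omega}|x|$. Given a unit vector $\omega\in\R^n$, choose a unit vector $\omega'\perp\omega$, which is possible as $n\geq2$, and set
\[
    z=z(x)=\omega\cdot x+i\,\omega'\cdot x.
\]
If $\lambda\in\C$ and $|\lambda|<1/R$, then $|\lambda z|<1$ on $\overline\Omega$, so $1-\lambda z$ has positive real part there. Using the principal branch of the argument, we define
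\begin{equation}
\label{eq: def v}
    v_\lambda(x)=\frac{\arg(1-\lambda z)}{|\lambda|}\quad\text{for }0<|\lambda|<1/R,\qquad v_0(x)=\omega\cdot x.
\end{equation}

\begin{lemma}
\label{lemma: angle}
    For $|\lambda|<1/R$, the function $v_\lambda\in C^\infty(\overline\Omega)$ is $p$-harmonic and satisfies $|\nabla v_\lambda|=|1-\lambda z|^{-1}$.
\end{lemma}

\begin{proof}
    The case $\lambda=0$ is clear. For $\lambda\neq0$, write $(1-\lambda z)/|\lambda|=y_1+iy_2$. The real affine functions $y_1,y_2$ have orthonormal gradients, so they are the first two coordinates of a Cartesian system on $\R^n$. In these coordinates $v_\lambda=|\lambda|^{-1}\arctan(y_2/y_1)$. With $r=|y_1+iy_2|$ and $Y=(-y_2,y_1,0,\dots,0)$, we get
    \[
        \nabla v_\lambda=\frac{Y}{|\lambda|r^2},\qquad
        |\nabla v_\lambda|=\frac1{|\lambda|r}=\frac1{|1-\lambda z|},\qquad
        J^p(\nabla v_\lambda)=|\lambda|^{1-p}r^{-p}\,Y.
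    \]
    The last field is divergence free, because $\Div Y=0$ and $Y\cdot\nabla r=0$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}
\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
    Fix a unit vector $\omega$, and let $z$ and $v_\lambda$ be as in Section~\ref{sec: angle}. The functions $v_\lambda$ do not depend on $a$, so
    \begin{equation}
    \label{eq: def I}
        I_\omega(\lambda)\vcentcolon=\lim_{s^{q-p}\to0}\frac{\langle\Lambda_a(sv_\lambda),sv_\lambda\rangle-s^pP(v_\lambda)}{s^q},\qquad|\lambda|<1/R,
    \end{equation}
    is computed from the DN map. By Proposition~\ref{prop: asymptotics} and Lemma~\ref{lemma: angle}, the limit exists and
    \[
        I_\omega(\lambda)=\int_\Omega a\,|1-\lambda z|^{-q}\,dx=\int_\Omega a\,(1-\lambda z)^{-q/2}(1-\bar\lambda\bar z)^{-q/2}\,dx.
    \]
    We expand both factors by the binomial series $(1-\zeta)^{-q/2}=\sum_{j\geq0}(q/2)_j\,\zeta^j/j!$. Since $|\lambda z|\leq|\lambda|R<1$, the convergence is absolute and uniform on $\overline\Omega$. Therefore
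    \[
        I_\omega(\lambda)=\sum_{j,k\geq0}\frac{(q/2)_j\,(q/2)_k}{j!\,k!}\,\lambda^j\bar\lambda^k\int_\Omega a\,z^j\bar z^k\,dx.
    \]
    This power series in $(\lambda,\bar\lambda)$ converges absolutely for $|\lambda|<1/R$, so it may be differentiated term by term. All the numbers $(q/2)_j$ are positive, and we find
    \begin{equation}
    \label{eq: moments}
        \int_\Omega a\,z^j\bar z^k\,dx=\frac{\partial_\lambda^j\partial_{\bar\lambda}^kI_\omega(0)}{(q/2)_j\,(q/2)_k}\quad\text{for all }j,k\geq0.
    \end{equation}

    For $\rho\geq0$ we have $e^{-i\rho\,\omega\cdot x}=e^{-i\rho z/2}e^{-i\rho\bar z/2}$. Both exponential series converge absolutely and uniformly on $\overline\Omega$, so \eqref{eq: moments} gives
    \begin{equation}
    \label{eq: Fourier}
        \hat a(\rho\omega)=\sum_{j,k\geq0}\frac{(-i\rho/2)^{j+k}}{j!\,k!\,(q/2)_j\,(q/2)_k}\,\partial_\lambda^j\partial_{\bar\lambda}^kI_\omega(0).
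    \end{equation}
    As $\rho$ and $\omega$ are arbitrary, this is a formula for $\hat a$ on all of $\R^n$. Finally, by Fourier inversion,
    \begin{equation}
    \label{eq: inversion}
        a(x)=\lim_{\delta\to0^+}\frac1{(2\pi)^n}\int_{\R^n}e^{ix\cdot\xi-\delta|\xi|^2}\,\hat a(\xi)\,d\xi
    \end{equation}
    for almost every $x\in\Omega$, and for every $x\in\Omega$ if $a$ is continuous in $\Omega$.
\end{proof}

\begin{remark}
    The reconstruction uses only the numbers $\langle\Lambda_af,f\rangle$ for a family of real boundary values with finitely many parameters. The same family serves for all $p$ and $q$. On the other hand, \eqref{eq: Fourier} involves derivatives of $I_\omega$ of all orders, whereas the formula for $\hat a$ in \cite{CZ25} needs one derivative of the limiting data. Both formulas are for exact data, and we make no claim about stability.
\end{remark}

\begin{remark}
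    It matters that $v_\lambda$ depends on only two variables. The radial $p$-harmonic function with pole $y\in\R^n\setminus\overline\Omega$ would lead to the kernel $|x-y|^{-q(n-1)/(p-1)}$. This is the Newtonian kernel when $q(n-1)=(p-1)(n-2)$, for instance when $(n,p,q)=(3,5,2)$, and a density is not determined by its exterior Newtonian potential. In two variables the kernel factors into a holomorphic and an antiholomorphic part, and no exponent is exceptional.
\end{remark}

\end{document}
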